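# The Sharp Variance Threshold for Pivotal CLTs under Conditional Centering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb (2025) proved that a conditionally centered sum $T_N$ over a dependent random field is asymptotically standard normal after division by an observable scale $\sqrt{S_N}$. He assumed that $S_N$ stays bounded away from zero and that the conditional means have summable discrete differences of every order. We determine how far the variance may degenerate. For bounded weights, and with differences of order at most three, the limit holds as soon as $\sqrt N S_N\to\infty$ in probability. This follows from a finite-sample bound that assumes nothing about the variance. Where $S_N\ge\eta$, the normal approximation has error $O(1/(\eta\sqrt N))$, with relative accuracy in the tails up to $x=o((\eta\sqrt N)^{1/3})$. The threshold, the rate, the range and the number of differences are all optimal. As an application, we obtain Gaussian pseudolikelihood inference at the mean-field critical temperature on every regular graph of degree $o(\sqrt N)$. The proof combines Stein's method with a probabilistic form of Glaeser's inequality.

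## 1. Introduction

Pseudolikelihood [1] is a standard way to fit a random field whose normalizing constant is out of reach. Each summand of its score has mean zero given all the other sites, so inference rests on limit theorems for *conditionally centered* sums. Such theorems were developed for local interactions in [4, 9, 11], and $\sqrt N$-consistency under dense interactions was proved in [2].

Specifically, let $\sigma=(\sigma_1,\dots,\sigma_N)$ be a random element of $\mathcal B^N$, with $\mathcal B$ a Polish space. Let $g:\mathcal B\to[-1,1]$ be measurable and let $\mathbf c\in\mathbb R^N\setminus\{0\}$. The statistic of interest is
$$T_N=\frac1{\sqrt N}\sum_{i=1}^N c_i\,(g(\sigma_i)-t_i),\qquad t_i=\mathbb E[g(\sigma_i)\mid\sigma_j,\ j\ne i].$$
The closest earlier work is that of Deb [5]. He found a studentizer $S_N=U_N+V_N$ for which $T_N/\sqrt{S_N}$ has a standard normal limit, for sparse and dense interactions alike. His theorem requires $\mathbb P(S_N\ge\eta)\to1$ for a fixed $\eta>0$.

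That requirement fails near a mean-field critical point, where $S_N\to0$. Critical and near-critical fluctuations have been studied for ordinary sums in particular models, such as Curie–Weiss models [6, 7] and exponential random graphs [14]. Here we ask how small $S_N$ can be in general. The usual third-order error in Stein's method has size $N^{-1/2}S_N^{-3/2}$, which suggests a threshold of $N^{-1/3}$. We show that the true threshold is $N^{-1/2}$.

### 1.1 Main contributions

1. **Pivotal and structural limits at vanishing variance.** Put $\delta_N=N^{-1}(\sum_i c_i^4)^{1/2}$.
   - *Pivotal limit.* The CLT holds whenever $S_N/\delta_N\to\infty$ in probability (Corollary 2.1). This contains [5, Theorem 2.1].
   - *Finite-sample bound.* Theorem 2.1 gives Berry–Esseen and Cramér-type estimates in terms of $\delta_N/\eta$, localized to $\{S_N\ge\eta\}$.
   - *Structural limit.* The Gaussian scale mixture limit holds at every scale above $\delta_N$ (Theorem 2.2).

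2. **Optimality.** The threshold cannot be lowered, and the rate is attained throughout the range of $\eta$. With one difference fewer, the CLT can fail already at $N^{-1/3}$ (Theorem 2.3).

3. **Applications.** We verify the variance condition for Ising models on arbitrary graphs, up to the boundary of the Dobrushin region (Theorem 4.1). We also deduce a CLT for the pseudolikelihood estimator of the external field (Corollary 4.1).

### 1.2 Organization

Section 2 states the main results, and Section 3 extends them to general conditionally centered arrays. Section 4 contains applications, and Section 5 explains the method. The proofs are in the appendices.

## 2. Main result

Let $Z\sim N(0,1)$, with density $\varphi$, distribution function $\Phi$ and tail $\bar\Phi=1-\Phi$. Fix $b_0\in\mathcal B$. For a function $F$ on $\mathcal B^N$, let $F^j$ be $F$ with its $j$th argument set to $b_0$, and let $\Delta_jF=F-F^j$. The operators $\Delta_j$ commute, and $\Delta_j^2=\Delta_j$.

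We fix versions $t_i:\mathcal B^N\to[-1,1]$ that do not depend on $\sigma_i$. Uniform bounds are understood over $\mathcal B^N$, or over any set of full measure that is stable under replacing coordinates by $b_0$. Following [5], define
$$U_N=\frac1N\sum_ic_i^2\,(g(\sigma_i)^2-t_i^2),\qquad V_N=\frac1N\sum_{i,j}c_ic_j\,(g(\sigma_i)-t_i)(t_j^i-t_j).$$
Put $S_N=U_N+V_N$. Let $W_N=T_N/\sqrt{S_N}$ if $S_N>0$, and $W_N=0$ otherwise.

**Assumption 2.1 (Three differences).** For $k=2,3,4$ there is a nonnegative tensor $Q_k$ such that
$$|\Delta_{j_2}\cdots\Delta_{j_k}t_{j_1}|\le Q_k(j_1,\dots,j_k)$$
for distinct indices. When any one index is held fixed, the sum of $Q_k$ over the others is at most $\Lambda$.

Assumption 2.2 of [5] asks for this for every $k\ge2$. In asymptotic statements, $\Lambda$ does not depend on $N$. We impose no condition on the weights.

Call $w\in C^2(\mathbb R)$ an *$\eta$-weight* if it vanishes on $(-\infty,\eta]$ and $|s^jw^{(j)}(s)|\le1$ for $j=0,1,2$ and all $s$.

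**Theorem 2.1.** *Under Assumption 2.1 there are $C,\alpha>0$, depending only on $\Lambda$, with the following property. Let $\eta>0$ and $\epsilon=\delta_N/\eta$, and let $w$ be an $\eta$-weight. Then for all $x\ge0$,*
$$\Big|\mathbb E\big[w(S_N)\big(\mathbf 1\{\pm W_N>x\}-\bar\Phi(x)\big)\big]\Big|\le C\epsilon(1+x^3)\bar\Phi(x)+Ce^{-\alpha\epsilon^{-2/3}}.\tag{2.1}$$

Thus $W_N$ is approximately Gaussian, and approximately independent of $S_N$, wherever $S_N\gg\delta_N$. This holds whatever the field does on the rest of the sample space.

**Corollary 2.1.** *Under Assumption 2.1, for every $\eta>0$ and $\epsilon=\delta_N/\eta$,*
$$\sup_x|\mathbb P(W_N\le x)-\Phi(x)|\le C\epsilon+\mathbb P(S_N<\eta),\tag{2.2}$$
$$\left|\frac{\mathbb P(\pm W_N>x)}{\bar\Phi(x)}-1\right|\le C\epsilon(1+x^3)+\frac{\mathbb P(S_N<\eta)}{\bar\Phi(x)},\qquad 0\le x\le\alpha\epsilon^{-1/3}.\tag{2.3}$$
*In particular, if $S_N/\delta_N\to\infty$ in probability, then $W_N\Rightarrow N(0,1)$.*

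**Remark 2.1 (Comparison with [5]).** Deb assumes that the $c_i^2$ are uniformly integrable. This gives
$$\delta_N^2\le\Big(\max_i\frac{c_i^2}N\Big)\frac1N\sum_ic_i^2\to0.$$
His variance condition therefore implies $S_N/\delta_N\to\infty$. It also makes his truncation of $S_N$ inactive with probability tending to one. So Corollary 2.1 contains [5, Theorem 2.1]. For bounded weights, $\delta_N=O(N^{-1/2})$.

The next inequalities remain informative when $S_N$ is of order $\delta_N$.

**Proposition 2.1.** *Under Assumption 2.1, for all $u\in\mathbb R$,*
$$\mathbb E\,e^{-u^2S_N/2}\le e^{C\delta_N^2u^4},\qquad \mathbb E\,e^{\frac23(uT_N-u^2S_N)}\le e^{C\delta_N^2u^4}.$$

**Theorem 2.2.** *Suppose that Assumption 2.1 holds, $\eta_N/\delta_N\to\infty$ and $S_N/\eta_N\Rightarrow P$. Then $P\ge0$ almost surely, and*
$$(T_N/\sqrt{\eta_N},\,S_N/\eta_N)\Rightarrow(\sqrt P\,Z,\,P),$$
*with $Z$ independent of $P$.*

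We now turn to optimality. In the next theorem $\sigma\in\{\pm1\}^N$, $\mathcal B=[-1,1]$, $b_0=0$, $g(x)=x$ and $c_i\equiv1$, so that $\delta_N=N^{-1/2}$.

**Theorem 2.3.**

(a) *(Threshold.) For every $\theta>0$ there is a sequence of Curie–Weiss models for which $\mathbb P(S_N\ge\theta N^{-1/2})\to1$, but $W_N$ has a limit other than $N(0,1)$.*

(b) *(Rate.) There are absolute constants $C,\alpha>0$ such that, for every $N$ and every $\eta\in[CN^{-1/2},1/C]$, some Curie–Weiss model satisfies*
$$\mathbb P(S_N<\eta)\le Ce^{-\alpha N\eta^2},\qquad \mathbb P(W_N>0)\le\frac12-\frac{\alpha}{\eta\sqrt N}.$$

(c) *(Number of differences.) For every $\theta>0$ there are fields satisfying Assumption 2.1 for $k=2,3$ such that $\mathbb P(S_N\ge\theta N^{-1/3})\to1$, but $W_N$ has a limit other than $N(0,1)$.*

*The models in (a) and (b) satisfy the bounds of Assumption 2.1 for every fixed $k$, uniformly in $N$ and $\eta$.*

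The range of (2.3) is also optimal. For i.i.d. spins with nonzero mean, $S_N$ is constant and the third cumulant is nonzero. By Cramér's theorem [16, Chapter VIII], the tail ratio does not tend to one when $x\asymp N^{1/6}$.

## 3. General conditionally centered arrays

Pseudolikelihood scores often have random weights. We therefore prove the results in a form that does not use the special shape of the summands.

Let $Y=(Y_1,\dots,Y_N)$ be an array of bounded measurable functions on $\mathcal B^N$. Allowing repeated indices, set
$$Y^{[n]}(j_0,\dots,j_n)=\sup|\Delta_{j_1}\cdots\Delta_{j_n}Y_{j_0}|.$$
A *marginal* of this tensor is the vector obtained by summing over all indices but one. Let $\|Y\|_{p,k}$ be the largest $\ell^p$ norm of a marginal of $Y^{[0]},\dots,Y^{[k]}$. Products of arrays are coordinatewise, and $\nabla F=(\Delta_jF)_{j\le N}$.

**Lemma 3.1.** *If $1/r=1/p+1/q<1$, then $\|Y\tilde Y\|_{r,k}\le2^k\|Y\|_{p,k}\|\tilde Y\|_{q,k}$. Also, $\|\nabla\sum_iY_i\|_{p,k-1}\le\|Y\|_{p,k}$.*

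Let $\xi$ and $\zeta$ be arrays such that $\mathbb E[\xi_i\mid\sigma_j,\ j\ne i]=0$ and $\zeta_i$ does not depend on $\sigma_i$. One may take $\zeta=0$. Define
$$T=\sum_i\xi_i,\qquad\tau_i=\Delta_iT+\zeta_i,\qquad S=\sum_i\xi_i\tau_i,\qquad\rho=\|\xi\|_{4,3}+\|\zeta\|_{4,2}.$$
Assume $\rho>0$, and let $W=T/\sqrt S$ on $\{S>0\}$.

**Theorem 3.1.** *Theorem 2.1 and Proposition 2.1 hold for $(T,S,W)$, with $\rho^2$ in place of $\delta_N$ and with absolute constants.*

The results of Section 2 follow through the next lemma.

**Lemma 3.2.** *Let $a_i=c_i/\sqrt N$, $\xi_i=a_i(g(\sigma_i)-t_i)$ and $\zeta_i=a_i(t_i+g(b_0))$. Then $T=T_N$ and $S=S_N$. Under Assumption 2.1, $\rho^2\le C(1+\Lambda)^2\delta_N$.*

## 4. Main applications

### 4.1 Ising models

Consider
$$\mathbb P(\sigma)\propto\exp\Big(\tfrac12\sigma^\top A\sigma+B\sum_i\sigma_i\Big),\qquad\sigma\in\{\pm1\}^N,$$
where $A$ is symmetric, has zero diagonal, and may have entries of either sign. Take $g(x)=x$, $b_0=0$ and $c_i\equiv1$. Write $R_i=\sum_j|A_{ij}|$ and $m_i=(A\sigma)_i$, so that $t_i=\tanh(m_i+B)$.

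If $\max_iR_i$ is bounded, Assumption 2.1 holds with $Q_k=C\prod_{l\ge2}|A_{j_1j_l}|$, at every temperature. By Lemma 3.1, the score for the inverse temperature, $\xi_i=m_i(\sigma_i-t_i)/\sqrt N$, also falls under Theorem 3.1, with $\rho^2=O(N^{-1/2})$.

**Theorem 4.1.** *Suppose that $B=0$ and $\max_iR_i\le1$, and put*
$$\theta_N=\frac1N\sum_i(1-R_i)+\frac1N\sum_{i,j}A_{ij}^2.$$
*Then, with absolute constants,*
$$\mathbb P(S_N<\alpha\theta_N)\le Ce^{-\alpha N\theta_N^2},\qquad\sup_x|\mathbb P(W_N\le x)-\Phi(x)|\le\frac C{\theta_N\sqrt N}.$$

For example, let $A$ be $\beta/d$ times the adjacency matrix of a $d$-regular graph, with $0\le\beta\le1$. Then $\theta_N=1-\beta+\beta^2/d$. At $\beta=1$ the error is $O(d/\sqrt N)$, so the pivot is asymptotically Gaussian whenever $d=o(\sqrt N)$. For $d\to\infty$, [5, Theorem 5.3] gives only $T_N\to0$ at this point.

**Corollary 4.1.** *Suppose that $\max_iR_i$ and $B$ are bounded and that $\sqrt NS_N\to\infty$ in probability. With probability tending to one, the equation $\sum_i(\sigma_i-\tanh(m_i+\hat B))=0$ has a unique solution, and*
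$$\sqrt N\,U_N\,(\hat B-B)/\sqrt{S_N}\Rightarrow N(0,1).$$
*The same holds when $U_N$ and $S_N$ are evaluated at $\hat B$.*

### 4.2 Higher-order interactions and random graphs

Deb verifies his smoothness assumption for tensor Ising models and exponential random graph models [5, Sections 5.2–5.3]. Theorem 2.1 therefore applies to both. For conditionally centered edge counts on $n$ vertices we have $N=\binom n2$. His variance condition can then be replaced by $nS_N\to\infty$ in probability, and the Kolmogorov error is at most $C/(n\eta)+\mathbb P(S_N<\eta)$.

## 5. Discussion and proof overview

A continuous analogue explains the threshold. For a density $e^{-v}$ on the line, the score $v'$ plays the role of $T$, and $v''$ that of $S$. Smoothness corresponds to $|v''''|\le\delta^2$. Glaeser's inequality [8] says that a nonnegative function $f$ on $\mathbb R$ satisfies $|f'|^2\le2f\sup|f''|$. Since $v''$ is rarely very negative, one expects $|v'''|\lesssim\delta\sqrt S$ when $S\ge\delta$. The third-order error $|v'''|/S^{3/2}$ is then of order $\delta/S$.

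**Road map.**

1. **An exponential identity.** The discrete problem has two third-order terms, $M$ and $K$. We construct a two-parameter family of exponentials whose means are controlled up to a fourth-order error (Lemma A.1).
2. **A Glaeser inequality.** Convex combinations of the exponents eliminate $T$. They give $|M|+|K|\lesssim\delta\sqrt S$ outside a very small event (Lemma A.2).
3. **A weighted Stein estimate.** We keep $M$ and $K$ as signed sums, and take absolute values of individual summands only at fourth order (Lemma A.3).
4. **Self-bounding.** Applied with a steep weight, that estimate bounds the law of $W$ from above. Applied again, it gives the theorem.

Leave-one-out integration by parts is classical in this subject [2, 4], and [15] treats its Wiener-space counterpart. Moderate deviations were derived from Stein identities in [3]. Recursive arguments for them appear in [13], and [12, 17] contain recent refinements and a self-normalized result under local dependence. Using positivity to control low-order cumulants goes back to Janson [10], who used Marcinkiewicz's theorem. Steps 1 and 2, which handle a random variance, are the main new ingredients.

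We do not classify the limits inside the window $S_N\asymp\delta_N$. The threshold is optimal over the whole class of fields, although particular fields remain Gaussian below it.

## Appendix A. Proof of the main result

In A.1–A.4, the symbols $C$, $O(\cdot)$, $\lesssim$ and $\asymp$ involve only absolute constants.

### A.1 Proofs of Lemmas 3.1 and 3.2

*Proof of Lemma 3.1.* The second assertion follows from
$$\Big(\nabla\sum_iY_i\Big)^{[n]}(j_0,\dots,j_n)\le\sum_iY^{[n+1]}(i,j_0,\dots,j_n).$$
For the first, iterate $\Delta_j(FG)=(\Delta_jF)G+F^j\Delta_jG$ to get
$$(Y\tilde Y)^{[n]}(i,\mathbf j)\le\sum_{D\subseteq\{1,\dots,n\}}Y^{[|D|]}(i,\mathbf j_D)\,\tilde Y^{[n-|D|]}(i,\mathbf j_{D^c}).$$
Normalize both norms to one and fix $D$. The marginal in $i$ is a product of two marginals, so Hölder's inequality bounds its $\ell^r$ norm by one.

By symmetry, it remains to treat the marginal in $j_l$ for $l\in D$. It has the form $j\mapsto\sum_iy(i,j)z_i$ with $y,z\ge0$. Here the vectors of row sums and column sums of $y$ lie in the unit ball of $\ell^p$, and $\|z\|_q\le1$.

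The case $q=\infty$ is immediate. Otherwise, let primes denote conjugate exponents and take $v\ge0$ with $\|v\|_{r'}\le1$. Since $1/q+1/r'=1/p'$,
$$z_iv_j\le\frac{p'}q\,z_i^{q/p'}+\frac{p'}{r'}\,v_j^{r'/p'}.$$
Hölder's inequality gives $\sum_{i,j}y(i,j)z_iv_j\le1$, and duality finishes the proof. ∎

*Proof of Lemma 3.2.* We have $\Delta_iT=a_i(g(\sigma_i)-g(b_0))+\sum_ja_j(t_j^i-t_j)$. Hence
$$\tau_i=a_i(g(\sigma_i)+t_i)+\sum_ja_j(t_j^i-t_j),$$
which gives $S=U_N+V_N$.

The difference tensors of $(g(\sigma_i))_i$ are diagonal, with entries at most $2$. For $(t_i)_i$, a difference in the coordinate $i$ vanishes, and repeated differences reduce to lower order. Thus $\|t\|_{\infty,3}\lesssim1+\Lambda$. Since $\|a\|_{4,3}^2=\delta_N$, Lemma 3.1 gives the bound on $\rho$. ∎

### A.2 Exponential inequalities

Theorem 3.1 is invariant under rescaling $(\xi,\zeta)$, so assume $\rho=1/3$. Define
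$$M=\sum_i\xi_i\,\Delta_iS,\qquad K=\sum_i\xi_i\tau_i^2.$$
Lemma 3.1 gives, in turn,
$$\|\tau\|_{4,2}\le\rho,\qquad\|\nabla S\|_{2,1}\le\|\xi\tau\|_{2,2}\le4\rho^2,\qquad\|\nabla M\|_{4/3,0},\ \|\nabla K\|_{4/3,0}\le8\rho^3.$$
Hence there are deterministic $r_i\ge0$ such that
$$|\xi_i|,|\tau_i|\le r_i,\qquad|\Delta_iS|\le r_i^2,\qquad|\Delta_iM|,|\Delta_iK|\le r_i^3,\qquad\sum_ir_i^4\le50\rho^4\le1.\tag{A.1}$$
The functions $T-\tau_i$, $S-\Delta_iS$, $M-\Delta_iM$ and $K-\Delta_iK$ do not depend on $\sigma_i$. So $\xi_i$ is orthogonal to every bounded function of them.

**Lemma A.1.** *Let*
$$\Psi_{u,\lambda}=uT-\frac{u^2}2S+\frac{u^3}6(M+K)-\lambda(S-uM).$$
*For $u\in\mathbb R$ and $0\le\lambda\le u^2$, we have $\mathbb Ee^{\Psi_{u,\lambda}}\le e^{Cu^4}\,\mathbb Ee^{-\lambda S}$.*

*Proof.* Fix $v>0$ and $0\le\lambda\le v^2$, and let $|u|\le v$. Write $\Psi=\Psi_{u,\lambda}$ and
$$P_i=u\tau_i-\Big(\lambda+\frac{u^2}2\Big)\Delta_iS-\frac{u^2}2\tau_i^2.$$
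By the definitions of $S$, $M$ and $K$,
$$\partial_u\Psi=T-uS+\Big(\lambda+\frac{u^2}2\Big)M+\frac{u^2}2K=\sum_i\xi_i(1-P_i).$$
We claim that
$$|\mathbb E[\xi_i(1-P_i)e^\Psi]|\lesssim v^3r_i^4\,\mathbb Ee^\Psi.$$
If $vr_i>1$, this follows from $|1-P_i|\lesssim(vr_i)^3$. If $vr_i\le1$, put
$$d_i=u\tau_i-\Big(\lambda+\frac{u^2}2\Big)\Delta_iS+\Big(\lambda u+\frac{u^3}6\Big)\Delta_iM+\frac{u^3}6\Delta_iK.$$
Then $\Psi-d_i$ does not depend on $\sigma_i$, so $\mathbb E[\xi_ie^{\Psi-d_i}]=0$. Taylor's formula and (A.1) give $e^{-d_i}=1-P_i+O((vr_i)^3)$, and the claim follows.

Summing over $i$ yields $|\partial_u\log\mathbb Ee^\Psi|\lesssim v^3$. Integrate from $0$ to $\pm v$. ∎

We have the following four identities:
$$\begin{aligned}
\tfrac12\Psi_{u,0}+\tfrac12\Psi_{-u,0}&=-\tfrac12u^2S,\\
\tfrac89\Psi_{u,0}+\tfrac19\Psi_{-2u,0}&=\tfrac23(uT-u^2S),\\
\tfrac13\Psi_{2u,0}+\tfrac23\Psi_{-u,0}&=\tfrac13u^3(M+K)-u^2S,\\
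\tfrac12\Psi_{u,u^2/2}+\tfrac12\Psi_{-u,0}&=\tfrac14u^3M-\tfrac34u^2S.
\end{aligned}\tag{A.2}$$
By Lemma A.1 and Hölder's inequality, the exponentials of the first three right sides have mean at most $e^{Cu^4}$. The first of these bounds gives $\mathbb Ee^{\Psi_{u,u^2/2}}\le e^{Cu^4}$, so the same is true of the fourth. The first two bounds prove Proposition 2.1 for general arrays.

**Lemma A.2 (Glaeser inequality).** *Let $R=|M|+|K|$. There is an absolute constant $C_0$ such that, for all $s\ge1$,*
$$\mathbb E\big[R\,\mathbf 1\{S\ge s,\ R>C_0\sqrt S\}\big]\lesssim e^{-s^2}.$$

*Proof.* Take $u=\pm\sqrt s$ in the last two lines of (A.2). Restricted to $\{S\le2s\}$, both $e^{s^{3/2}|M|/4}$ and $e^{s^{3/2}|M+K|/3}$ have expectation at most $2e^{Cs^2}$. Since $R\le2|M|+|M+K|$, Cauchy–Schwarz gives
$$\mathbb E\big[e^{s^{3/2}R/16}\,\mathbf 1\{S\le2s\}\big]\le2e^{Cs^2}.$$
On $\{R>C_0\sqrt s\}$ we have $R\le32e^{s^{3/2}R/32}\le32e^{s^{3/2}R/16}e^{-C_0s^2/32}$. For large $C_0$, the part of the expectation on $\{s\le S\le2s\}$ is therefore $O(e^{-s^2})$. Sum this estimate over $s,2s,4s,\dots$. ∎

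### A.3 A weighted Stein estimate

From now on put $\epsilon=1/\eta$, which differs from $\rho^2/\eta$ by a constant factor. Let $L\ge10$ be an absolute constant, to be chosen in A.4. *Until it is chosen, no implicit constant depends on $L$.* We may assume $\epsilon\le L^{-2}$, because otherwise (2.1) is trivial. Set
$$\ell=L\epsilon,\qquad x_0=\ell^{-1/3},\qquad m_0=x_0^2,\qquad p_0=\bar\Phi(x_0).$$
Then $\epsilon\le\ell\le\epsilon^{1/2}$, $1\le x_0\le\epsilon^{-1/3}$ and $p_0\gtrsim e^{-m_0}$.

**Weights.** For $s>0$ let $\omega(s)=s^{m_0}/(s^{m_0}+\eta^{m_0})$. Let $\bar\omega$ equal $\omega$ on $[\eta/16,\infty)$ and zero elsewhere.

For $1\le m\le m_0$, say that $w\in C^2(\mathbb R)$ has *order $m$* if it vanishes on $(-\infty,\eta/8]$ and $|s^jw^{(j)}(s)|\lesssim m^j\omega(s)$ for $s>0$ and $j\le2$. Since $|(\log\omega)'(s)|\le m_0/s$ and $m_0\le\eta$, such a weight satisfies
$$|w^{(j)}(s')|\lesssim(m/s)^j\,\bar\omega(s)\qquad(s>0,\ |s'-s|\le1,\ j\le2).\tag{A.3}$$

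Define
$$\nu(I)=\mathbb E[\bar\omega(S)\mathbf 1\{W\in I\}],\qquad\kappa=1\vee\sup_I\frac{\nu(I)}{\mathbb P(Z\in I)+p_0}.$$
The supremum runs over closed half-lines and closed intervals of length $2\ell$. It is finite because $p_0>0$.

**Test functions.** Fix $x\in[0,x_0]$, and put $X=1+x$ and $J=[x-2\ell,x+2\ell]$. Let $I$ be either $[x-\ell,x+\ell]$ (case $\iota=0$) or $[x,\infty)$ (case $\iota=1$).

Choose a smooth $\psi:\mathbb R\to[0,1]$ that equals $0$ to the left of $J$, equals $\iota$ to the right of $J$, and equals $1$ on $I\cup[x-\ell,x+\ell]$. We can arrange that $|\psi^{(k)}|\lesssim\ell^{-k}$ for $k\le2$. Put $\gamma=\mathbb E\psi(Z)$. Since $\ell X\lesssim1$,
$$\gamma\asymp\mathbb P(Z\in I),\qquad\ell\varphi(x)\lesssim\gamma\lesssim\varphi(x)/X.$$

**Lemma A.3.** *If $w$ has order $m$, then*
$$\big|\mathbb E[w(S)(\psi(W)-\gamma)]\big|\lesssim\kappa\,\mathcal E+p_0,\qquad\text{where }\ \mathcal E=\epsilon X(m+X^2)\gamma+\epsilon\varphi(x)+\frac{p_0}L.$$

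*Proof.* **Step 1: the Stein solution.** Let
$$h(z)=\frac1{\varphi(z)}\int_{-\infty}^z(\psi(y)-\gamma)\varphi(y)\,dy,\qquad G(z)=\gamma\,e^{(z_+\wedge x)^2/2}.$$
Then $h'-zh=\psi-\gamma$ and $G\lesssim1/X$. We claim that for $0\le j\le k\le3$,
$$|z^jh^{(k)}(z)|\lesssim X^{j+k}G(z)+\mathbf 1_{\{k\ge1\}}X^j\ell^{1-k}\,\mathbf 1_J(z).\tag{A.4}$$

To see this, let $\mu(z)=\bar\Phi(z)/\varphi(z)=\int_0^\infty e^{-zy-y^2/2}\,dy$. For $z\ge0$,
$$|\mu^{(k)}(z)|\lesssim(1+z)^{-k-1},\qquad|\mu^{(k)}(-z)|\lesssim(1+z)^ke^{z^2/2}.$$
To the left of $J$ we have $h(z)=-\gamma\mu(-z)$, which gives (A.4) there. To the right of $J$ we have $h(z)=(\gamma-\iota)\mu(z)$. This also gives (A.4), because there $G\ge\gamma$ when $\iota=0$ and $G\asymp1/X$ when $\iota=1$.

On $J$ we have $|h|\le2\gamma/\varphi\lesssim G$. Differentiating the Stein equation and using $X\lesssim1/\ell$ gives $|h^{(k)}|\lesssim\ell^{1-k}$ on $J$ for $k=1,2,3$. This proves (A.4).

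**Step 2: integrals against $\nu$.** The definition of $\kappa$, together with $p_0\le\bar\Phi(x)$, gives
$$\int G\,d\nu\le\gamma\Big(1+\kappa\int_0^xye^{y^2/2}(\bar\Phi(y)+p_0)\,dy\Big)\lesssim\kappa X\gamma.\tag{A.5}$$
Since $X\epsilon^{1/2}\lesssim1$, for any $y=O(\epsilon^{1/2})$ we also have
$$G(z+y)\lesssim G(z),\qquad\nu(J+y)\lesssim\kappa(\ell\varphi(x)+p_0),\qquad\nu([x+y,\infty))\lesssim\kappa\bar\Phi(x).\tag{A.6}$$

**Step 3: integration by parts.** Define $f(t,s)=w(s)s^{-1/2}h(t/\sqrt s)$ for $s>0$, and $f=0$ otherwise. At the point $(T,S)$,
$$Sf_t-Tf=w(S)(\psi(W)-\gamma).$$
Conditional centering gives
$$\mathbb E[Tf]=\sum_i\mathbb E\big[\xi_i\big(f(T,S)-f(T-\tau_i,S-\Delta_iS)\big)\big].$$
Expand each difference, first in $t$ and then in $s$. By (A.1),
$$|\mathbb E[Sf_t-Tf]|\lesssim\mathbb E[\mathcal R_1+\mathcal R_2+\mathcal R_3],$$
where
$$\mathcal R_1=|Kf_{tt}|+|Mf_s|,\qquad\mathcal R_2=\sum_ir_i^3\int_{-r_i}^{r_i}|f_{ttt}(T+v,S)|\,dv,$$
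$$\mathcal R_3=\sup_{|v|,|v'|\le1}|f_{ts}(T+v,S+v')|+\sup_{|v|,|v'|\le1}|f_{ss}(T+v,S+v')|.$$
All three vanish when $S<\eta/16$, so we work on $\{S\ge\eta/16\}$.

**Step 4: the third-order terms.** By (A.3) and (A.4),
$$\begin{aligned}
|f_{tt}|+|f_s|&\lesssim S^{-3/2}\bar\omega(S)\big(|h''(W)|+m|h(W)|+|Wh'(W)|\big)\\
&\lesssim S^{-3/2}\bar\omega(S)\big[(m+X^2)G(W)+\ell^{-1}\mathbf 1_J(W)\big].
\end{aligned}$$
On $\{R\le C_0\sqrt S\}$ we have $RS^{-3/2}\lesssim\epsilon$. By (A.5) and (A.6), this event contributes $O(\kappa\mathcal E)$ to $\mathbb E\mathcal R_1$.

The square bracket is always $O(\eta)$, so $\mathcal R_1\lesssim R$. By Lemma A.2, the complementary event contributes $O(e^{-\eta^2/256})=O(p_0)$.

**Step 5: the remainders.** We have $f_{ttt}=w(s)s^{-2}h'''(t/\sqrt s)$. Substituting $y=v/\sqrt S$ gives
$$\mathcal R_2\lesssim\epsilon^{3/2}\,\bar\omega(S)\sum_ir_i^3\int_{|y|\le4r_i\epsilon^{1/2}}|h'''(W+y)|\,dy.$$
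The ranges of integration are now deterministic. By Fubini's theorem, (A.4)–(A.6) and $\sum_ir_i^4\le1$,
$$\mathbb E\mathcal R_2\lesssim\epsilon^2\kappa\big[X^4\gamma+\ell^{-2}(\ell\varphi(x)+p_0)\big]\lesssim\kappa\mathcal E.$$

For $\mathcal R_3$, let $z=(T+v)/\sqrt{S+v'}$ with $|v|,|v'|\le1$. Then $z=(1+O(\epsilon))(W+O(\epsilon^{1/2}))$. It follows that $G(z)\lesssim G(W)$, and that $z\in J$ forces the event $H=\{W\ge x-C\epsilon^{1/2}\}$. Differentiating $f$ and using (A.3) and (A.4), at $(T+v,S+v')$ we get
$$\begin{aligned}
|f_{ts}|&\lesssim\epsilon^2\bar\omega(S)\big(m|h'(z)|+|zh''(z)|\big)\\
&\lesssim\epsilon^2\bar\omega(S)\big[X(m+X^2)G(W)+(m+X/\ell)\mathbf 1_H\big],\\
|f_{ss}|&\lesssim\epsilon^{5/2}\bar\omega(S)\big(m^2|h(z)|+m|zh'(z)|+z^2|h''(z)|\big)\\
&\lesssim\epsilon^{5/2}\bar\omega(S)\big[(m+X^2)^2G(W)+X(m+X/\ell)\mathbf 1_H\big].
\end{aligned}$$
Since $m+X^2\lesssim\epsilon^{-2/3}$ and $\ell\ge\epsilon$, both are bounded by a constant times
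$$\epsilon\,\bar\omega(S)\big[(m+X^2)G(W)+X\mathbf 1_H\big].$$
Finally, (A.5), (A.6) and $X\bar\Phi(x)\lesssim\varphi(x)$ give $\mathbb E\mathcal R_3\lesssim\kappa\mathcal E$. ∎

### A.4 Proof of Theorems 3.1 and 2.1

**We first show that $\kappa$ is bounded.** Let $\chi$ be a fixed smooth function increasing from $0$ on $(-\infty,1/8]$ to $1$ on $[1/4,\infty)$. The weight $w_0(s)=\chi(s/\eta)\omega(s)$ has order $m_0$, and
$$\bar\omega\le w_0+4^{-m_0}\le w_0+Cp_0.$$
For $m=m_0$ we have $\epsilon X(m+X^2)\lesssim\epsilon x_0^3=1/L$ and $\epsilon\varphi(x)\lesssim\gamma/L$. Hence $\mathcal E\lesssim(\gamma+p_0)/L$. For both choices of $I$, Lemma A.3 gives
$$\nu(I)\le\mathbb E[w_0(S)\psi(W)]+Cp_0\lesssim(1+\kappa/L)\big(\mathbb P(Z\in I)+p_0\big).\tag{A.7}$$

This bound extends to all the sets in the definition of $\kappa$:

- For $x>x_0$, the set $I$ lies in $[x_0-\ell,x_0+\ell]\cup[x_0,\infty)$. Each of these two pieces has normal mass $O(p_0)$, so (A.7) at $x_0$ applies.
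- Replacing $(\xi,\zeta)$ by $(-\xi,-\zeta)$ reflects $W$ and leaves $S$ and $\kappa$ unchanged. This covers the reflected sets.
- A half-line containing $0$ has normal mass at least $1/2$, while $\nu\le1$.

Therefore $\kappa\le C(1+\kappa/L)$. Fix $L\ge\max(10,2C)$. Since $\kappa$ is finite, we obtain $\kappa\le2C$.

**We now prove (2.1).** An $\eta$-weight $w$ has order $1$, because $\omega\ge1/2$ on $[\eta,\infty)$. For $0\le x\le x_0$, take $I=[x,\infty)$. Then $|\mathbf 1\{z>x\}-\psi(z)|\le\mathbf 1_J(z)$. By (A.6) and Lemma A.3,
$$\begin{aligned}
\big|\mathbb E[w(S)(\mathbf 1\{W>x\}-\bar\Phi(x))]\big|&\lesssim\nu(J)+\mathbb P(Z\in J)+\mathcal E+p_0\\
&\lesssim\epsilon X^3\bar\Phi(x)+p_0.
\end{aligned}$$
For $x>x_0$, the left side is $O(\nu([x_0,\infty))+p_0)=O(p_0)$. Since $p_0\le\exp(-\tfrac12(L\epsilon)^{-2/3})$, this proves (2.1) for $W$. Reflection gives it for $-W$.

This completes the proof of Theorem 3.1. Theorem 2.1 and Proposition 2.1 follow from Lemma 3.2. ∎

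### A.5 Proofs of Corollary 2.1 and Theorem 2.2

*Proof of Corollary 2.1.* The cutoff $\chi(s/(4\eta))$ is a constant multiple of an $(\eta/2)$-weight, and it equals $1$ on $[\eta,\infty)$. Replacing it by $1$ in (2.1) costs at most $\mathbb P(S_N<\eta)$.

The exponential term in (2.1) is $O(\epsilon)$, which gives (2.2). For $x\le\alpha\epsilon^{-1/3}$, with $\alpha$ small enough, it is $O(\epsilon\bar\Phi(x))$, which gives (2.3). For the last assertion, take $\eta=r\delta_N$, let $N\to\infty$, and then let $r\to\infty$. ∎

*Proof of Theorem 2.2.* Rescale the weights so that $\eta_N=1$ and $\delta_N\to0$. For $s,t>0$, Proposition 2.1 and Markov's inequality give
$$\mathbb P(S_N\le-s)\to0,\qquad\limsup_N\mathbb P(|T_N|>t,\ S_N\le s)\le2e^{-t^2/(6s)}.$$
The first follows by taking $u$ arbitrarily large, and the second by taking $u=\pm t/(2s)$. Hence $P\ge0$ and $(T_N,S_N)$ is tight. Moreover, in any limit point, the first coordinate vanishes where the second does.

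For $w\in C_c^\infty(0,\infty)$, Theorem 2.1 gives
$$\mathbb E[w(S_N)\mathbf 1\{W_N\le x\}]\to\Phi(x)\,\mathbb Ew(P).$$
This identifies the limit on $\{P>0\}$. ∎

## Appendix B. Proof of Theorem 2.3

Write $y=N^{-1}\sum_i\sigma_i$, and consider $\mathbb P(\sigma)\propto e^{NH(y)}$. Assume that $H'$ and $H''$ are bounded and that $H''$ is Lipschitz on $[-1,1]$, uniformly in $N$. Then $t_i=\vartheta(y-\sigma_i/N)$, where
$$\vartheta(z)=\tanh\Big(\tfrac N2\big[H(z+\tfrac1N)-H(z-\tfrac1N)\big]\Big).$$
Assumption 2.1 holds for $k=2,3$ with $Q_k=CN^{1-k}$. If $H$ is quadratic, which is the Curie–Weiss case, it holds in this form for every $k$.

Put $u=\tanh H'(y)$. Uniformly over configurations and $i\ne j$,
$$t_i=u+O(N^{-1}),\qquad t_j^i-t_j=-\frac{\sigma_i}N(1-u^2)H''(y)+O(N^{-2}).$$
Therefore
$$T_N=\sqrt N(y-u)+O(N^{-1/2}),\qquad S_N=(1-u^2)\big(1-(1-yu)H''(y)\big)+O(N^{-1}).\tag{B.1}$$

**Parts (a) and (c).** For (a), take
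$$p=4,\qquad H(y)=\tfrac12(1-\theta N^{-1/2})y^2,\qquad v(z)=\tfrac\theta2z^2+\tfrac1{12}z^4.$$
For (c), take
$$p=3,\qquad H(y)=\tfrac12(1-\theta N^{-1/3})y^2-\tfrac13|y|^3,\qquad v(z)=\tfrac\theta2z^2+\tfrac13|z|^3.$$
The binomial rate function is $y^2/2+y^4/12+\cdots$. As in [7], Stirling's formula and dominated convergence give $N^{1/p}y\Rightarrow Y$, where $Y$ has density proportional to $e^{-v}$. By (B.1),
$$\big(N^{1/2-1/p}T_N,\ N^{1-2/p}S_N\big)\Rightarrow\big(v'(Y),v''(Y)\big).$$
Since $v''(Y)>\theta$ almost surely, the asserted lower bounds on $S_N$ hold.

Also, $W_N\Rightarrow W_\infty=v'(Y)/\sqrt{v''(Y)}$. As $|z|\to\infty$, we have $v'(z)^2/v''(z)\sim\frac p{p-1}v(z)$. Hence
$$\log\mathbb P(|W_\infty|>x)\sim-\frac{p-1}p\,x^2.$$
The coefficient is $3/4$ or $2/3$, so $W_\infty$ is not standard normal.

**Part (b).** Take $H(y)=y^2/2+By$, and let $q$ be the probability mass function of $y$. If $z$ is the midpoint of two consecutive values of $y$, then
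$$\log\frac{q(z+1/N)}{q(z-1/N)}=-2(D(z)-B),\qquad D(z)=\operatorname{artanh}\Big(\frac{Nz}{N+1}\Big)-z.\tag{B.2}$$
Choose a midpoint $z_0$ within $1/N$ of $4\sqrt\eta$, and set
$$B=D(z_0),\qquad\epsilon=\frac1{z_0^2\sqrt N},\qquad v_0=\epsilon z_0.$$
Taking the constant $C$ in the statement large makes $z_0$ and $\epsilon$ as small as we wish, and gives $B>0$. The implicit constants below do not depend on this choice.

The series of $D$ is odd, with linear coefficient $-1/(N+1)$ and positive higher coefficients. It follows that
$$\frac{D(z)-B}{z-z_0}\ge\frac{z_0^2}8\quad(|z|\le1),\qquad\frac{D(z)-B}{z-z_0}\lesssim z_0^2\quad(|z|\le2z_0),\tag{B.3}$$
and that
$$D(z_0+v)+D(z_0-v)-2B\ge z_0v^2\qquad(0\le v\le1-z_0).\tag{B.4}$$
Summing (B.2) and using (B.3), we obtain, at the possible values of $y$,
$$q(y)\lesssim\frac{e^{-\alpha(y-z_0)^2/v_0^2}}{Nv_0},\qquad\text{and}\qquad q(y)\asymp\frac1{Nv_0}\ \text{ if }|y-z_0|\le2v_0.\tag{B.5}$$

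By (B.1), $S_N=(1-u^2)yu+O(1/N)$. This is at least $z_0^2/8\ge\eta$ when $|y-z_0|\le z_0/2$. So (B.5) gives $\mathbb P(S_N<\eta)\lesssim e^{-\alpha N\eta^2}$.

Next, (B.2) and (B.4) show that $q(z_0+v)\le q(z_0-v)$ for all $v>0$. For $v\in[v_0,2v_0]$ they give the stronger bound
$$q(z_0+v)\le e^{-\alpha Nz_0v_0^3}\,q(z_0-v)=e^{-\alpha\epsilon}\,q(z_0-v).$$
Together with (B.5), this yields $\mathbb P(y>z_0)\le\frac12-\alpha'\epsilon$ for an absolute constant $\alpha'>0$.

Finally, the function $y-\tanh(y+B)$ is increasing and equals $O(1/N)$ at $z_0$. Its derivative is $\gtrsim z_0^2$ for $y\ge z_0/2$. By (B.1), the event $T_N>0$ therefore forces $y\ge z_0-O(1/(Nz_0^2))$. This adds $O(z_0^{-2})$ possible values of $y$ below $z_0$, whose total mass is $O(z_0\epsilon)$ by (B.5). Hence
$$\mathbb P(W_N>0)\le\tfrac12-\alpha'\epsilon+O(z_0\epsilon)\le\tfrac12-\tfrac12\alpha'\epsilon.$$
Since $\epsilon\asymp1/(\eta\sqrt N)$, the proof is complete. ∎

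## Appendix C. Proofs of the applications

*Proof of Theorem 4.1.* Let $n_i=\sum_{k\ne i}(A^2)_{ik}\sigma_k$, and put
$$Y_1=\frac1N\sum_it_i(\sigma_i-t_i),\qquad Y_2=\frac1N\sum_in_i(\sigma_i-t_i).$$
Each $\sqrt NY_l$ is the sum of a conditionally centered array. With $\zeta=0$, Lemma 3.1 gives $\rho^4\lesssim1/N$ and $|S|\le\|\xi\|_{2,1}^2\lesssim1$ for these arrays. Apply the second inequality of Proposition 2.1, in the form given by Theorem 3.1, with $|u|$ a small multiple of $s\sqrt N$. This gives
$$\mathbb P(|Y_l|>s)\le2e^{-\alpha Ns^2}\qquad(0\le s\le1).\tag{C.1}$$

Let $v_{ij}=\int_0^1\operatorname{sech}^2(m_j-sA_{ij}\sigma_i)\,ds$, so that $t_j^i-t_j=-A_{ij}\sigma_iv_{ij}$. Then
$$S_N=Y_1+\frac1N\sum_i(1-\sigma_it_i)\Big(1-\sum_jA_{ij}v_{ij}\Big).$$
The arguments of $\tanh$ and $\operatorname{sech}$ lie in $[-1,1]$, and $\int_0^1(a-sb)^2ds\ge a^2/4$. Hence $1-\sigma_it_i\gtrsim1$ and $1-v_{ij}\gtrsim m_j^2$. Writing $q=N^{-1}\sum_jm_j^2$, we obtain
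$$S_N-Y_1\gtrsim\frac1N\sum_j(1-R_j+R_jm_j^2)\gtrsim\frac1N\sum_j(1-R_j)+q.$$

It remains to bound $q$ from below. Let $F=N^{-1}\sum_{i,j}A_{ij}^2$. Expanding $\sigma^\top A^2\sigma$ gives
$$q=F+\frac1N\sum_it_in_i+Y_2.$$
We have $n_i=(Am)_i-(A^2)_{ii}\sigma_i$, $\|A\|_{\rm op}\le1$ and $(A^2)_{ii}\le1$. Thus $\|n\|_2\le\sqrt N(\sqrt q+\sqrt F)$. Since $|t_i|\le|m_i|$,
$$q\ge F-q-\sqrt{qF}-|Y_2|,$$
and so $q\ge F/5-|Y_2|$.

Consequently $S_N\ge\alpha\theta_N-|Y_1|-|Y_2|$. As $\theta_N\le1$, (C.1) gives the first assertion, and (2.2) gives the second. ∎

*Proof of Corollary 4.1.* Let $\Gamma(b)=N^{-1}\sum_i(\sigma_i-\tanh(m_i+b))$. This function is strictly decreasing and has bounded second derivative. Its derivative is bounded away from zero on $[B-1,B+1]$, and $\Gamma'(B)=-U_N$.

By Corollary 2.1, $\Gamma(B)=T_N/\sqrt N=O_{\mathbb P}(\sqrt{S_N/N})$, and $S_N$ is bounded. Hence $\hat B$ exists with probability tending to one, and $\hat B-B=O_{\mathbb P}(\sqrt{S_N/N})$. Taylor's formula gives
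$$T_N=\sqrt N\,U_N(\hat B-B)\big(1+O(|\hat B-B|)\big),$$
which proves the limit.

Both $U_N$ and $S_N$ are Lipschitz in $B$, uniformly in $N$ and $\sigma$. Since $\sqrt{S_N/N}=o_{\mathbb P}(S_N)$, evaluating them at $\hat B$ changes each by a factor $1+o_{\mathbb P}(1)$. ∎
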